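\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rH}{{\rm H}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\bun}{{\rm Bun}}
\newcommand{\higgs}{{\rm Higgs}}
\newcommand{\conn}{{\rm Conn}}
\newcommand{\loc}{{\rm Loc}}
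\newcommand{\rig}{{\rm rig}}
\newcommand{\sM}{{\mathfrak M}}
\newcommand{\sB}{{\mathfrak B}}
\newcommand{\sG}{{\mathfrak G}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Gb}{{\overline G}}

\begin{document}

\title[Essential dimension of singular moduli stacks]{The essential dimension of the
moduli stacks of Higgs bundles, local systems and sheaves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group and $X$ a curve of genus at least two. We show that the
essential dimension of the stacks of semistable $G$-Higgs bundles, of $G$-connections and
of $G$-local systems on $X$ is attained at a generic point, although these stacks are
singular and have non-reductive automorphism groups. We obtain its exact value for all
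simply connected simple groups not of type $A$, and for $\SL_n$ when $n$ is a prime power.
We prove the corresponding results for semistable sheaves on a K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Bbbk$ is a field of characteristic zero and $X$ is a smooth projective curve
over $\Bbbk$, geometrically connected, of genus $g\ge2$ and with a rational point. Let $G$
be a split connected reductive group with centre $Z$. We ask how many parameters are needed
to define an object of one of the three stacks of non-abelian Hodge theory,
\[
 \higgs_G\qquad\conn_G\qquad\loc_G .
\]
They classify semistable $G$-Higgs bundles, $G$-bundles with a connection, and
representations of the surface group in $G$.

Dhillon and Lemire \cite{DL} raised this question for $\SL_n$-bundles. They treated the
stable locus by means of its generic gerbe, and gave an upper bound of order $n^4$ for the
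whole stack. Biswas, Dhillon and Hoffmann \cite{BDH} then proved that no vector bundle needs
more parameters than the generic one. This is called the \emph{genericity property}.
Their method has since been applied to parabolic bundles \cite{DV}, quiver representations
\cite{Sc} and symplectic bundles \cite{DR}.

All these stacks are smooth. Smoothness is also a hypothesis of the general genericity
theorems of \cite{BRV} and \cite{RV}, which in addition need finite or reductive
automorphism groups. Neither hypothesis can be dropped in general, see
\cite[\S6]{BRV}, and our stacks satisfy neither. We prove that they have the genericity
property all the same. We also prove it for semistable sheaves on a K3 surface, which carries
the programme of \cite{DL} and \cite{BDH} from curves to a class of surfaces.

As in \cite{BDH}, we write the essential dimension of an object as the number of its moduli
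plus the cost of passing from its field of moduli to a field of definition. Let $H$ be a Levi
subgroup of its automorphism group modulo $Z$. Let $m$ be the codimension of the centraliser
of $H$ in $G/Z$, and $z$ the dimension of the centre of $H$. Comparing the Kodaira--Spencer
map of the object with that of its semisimplification, we show that it has at least
$(2g-2)m-2z$ fewer moduli than a generic object. Two vectors in the adjoint bundle then give a
field of definition at an extra cost of at most $2m-2z$. The first number is at least the
second when $g\ge2$.

The paper is organised as follows. Section 2 recalls essential dimension and residual gerbes.
Section 3 describes the deformation theory of our stacks. Section 4 concerns gerbes banded by
$Z$, and Section 5 obtains the lower bound from the smooth locus. The two estimates above are
proved in Sections 6 and 7. They are combined in Section 8, where we also treat Higgs bundles
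of fixed degree or determinant, and show that both $g\ge2$ and semistability are needed.
Section 9 is about K3 surfaces.

To state the results, let $c(G)$ be the essential dimension of the gerbe of liftings to $G$
of a generic $G/Z$-torsor. It does not depend on $X$. For instance
$c({\rm Spin}_{2r+1})=2^r$, and $c(E_6)=27$ and $c(E_7)=8$ for the simply connected groups;
see Proposition \ref{p:table}. One has $c(\SL_n)=n$ when $n$ is a prime power. For general $n$
the value of $c(\SL_n)$ is the subject of a conjecture of Colliot-Th\'el\`ene, Karpenko and
Merkurjev \cite{CKM}, which we do not settle. Nothing below depends on that conjecture.
Our main results (Theorems \ref{t:main} and \ref{t:k3}) are these.

\begin{utheorem}
We have
\[
 \ed(\higgs_G)=\ed(\conn_G)=\ed(\loc_G)=(2g-2)\dim G+2\dim Z+c(G).
\]
In each case the value is attained at the generic point of an irreducible component.
\end{utheorem}

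\begin{utheorem}
Let $v$ be a Mukai vector of positive rank on a complex projective K3 surface, with
$\langle v,v\rangle>0$. For a $v$-general polarisation, the stack of semistable sheaves with
Mukai vector $v$ has essential dimension
\[
 \langle v,v\rangle+2+\cd(\alpha),
\]
where $\cd(\alpha)$ is the canonical dimension of the Brauer class of its generic gerbe.
\end{utheorem}

\section*{Notation and Conventions}

\begin{itemize}
\item All fields contain $\Bbbk$. Stacks are algebraic and locally of finite type over a
field, with affine diagonal.
\item Reductive groups other than $G$ may be disconnected. We write $R_u$ for the unipotent
radical, $Z(H)$ for the centre of $H$, and $Z_Q(H)$ for the centraliser of $H$ in $Q$.
\item $\Gb=G/Z$ and $\fg=\Lie\Gb$, so that $\Lie G=\Lie Z\oplus\fg$.
\item $N=2g\dim Z+(2g-2)\dim\fg=(2g-2)\dim G+2\dim Z$.
\item $p$ is a fixed rational point of $X$, and $\omega$ is the canonical bundle.
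\end{itemize}

\section{Essential dimension}

Let $\sX$ be a stack over a field $F$ and let $x\in\sX(L)$ for an extension $L/F$. The
\emph{essential dimension} $\ed_F(x)$ is the least transcendence degree over $F$ of an
intermediate field to which $x$ descends. The supremum over all $L$ and $x$ is
$\ed_F(\sX)$. We omit $F$ when $F=\Bbbk$. This number does not increase under extension of
$F$.

The object $x$ factors through its \emph{residual gerbe} $\sG_x$. This is a gerbe of finite
type over a finitely generated field $F(x)\subseteq L$, the \emph{field of moduli}, and
$\sG_x\to\sX$ is a monomorphism \cite[Ch.~11]{LMB}. We have
\begin{align}
 \ed_F(x)&=\trdeg_FF(x)+\ed_{F(x)}(x),\label{e:split}\\
 \trdeg_FF(x)&\le\dim\sX+\dim\Aut(x).\label{e:dim}
\end{align}
Equality holds in \eqref{e:dim} at the generic point of an irreducible stack.

For a Brauer class $\alpha$ we write $\cd(\alpha)$ for the canonical dimension of a
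Severi--Brauer variety in that class.

\begin{theorem}\label{t:gerbes}
\begin{enumerate}
\item A $\gm$-gerbe over a field with class $\alpha$ has essential dimension $\cd(\alpha)$.
A $\mu_n$-gerbe with class $\alpha$, where $n>1$, has essential dimension $\cd(\alpha)+1$.
\item If the index of $\alpha$ is a product of pairwise coprime prime powers $q_i$, then
$\max(q_i-1)\le\cd(\alpha)\le\sum(q_i-1)$. If the index is $6$ then $\cd(\alpha)=3$.
\item The essential dimension of a $\mu_2^2$-gerbe is the minimum, over all bases of the
character group, of the sum of the indices of the two associated Brauer classes.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem 4.1]{BRV} for (1), \cite{Ka} and \cite{CKM} for (2), and
\cite[Theorem 3.1]{KM} for (3).
\end{proof}

Let $\sG$ be a gerbe over $F$. By \emph{the group of $\sG$} we mean the automorphism group $A$
of an object over $\overline F$. The fibre of a vector bundle on $\sG$ is a representation of
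$A$. The following two reductions will be used repeatedly.

\begin{lemma}\label{l:unipotent}
Write $A=U\rtimes H$ with $U=R_u(A)$. There is a gerbe $\sG'$ over $F$ with group $H$, and a
morphism $\sG\to\sG'$ that is bijective on isomorphism classes over every field. If $\sG$
carries a vector bundle with fibre $V$, then $\sG'$ carries vector bundles with fibres $V$ and
$V/V^H$.
\end{lemma}

\begin{proof}
Let $\sG'$ be the rigidification of $\sG$ along the unipotent radical of its inertia
\cite[Appendix A]{AOV}. The fibres of $\sG\to\sG'$ over fields are gerbes with unipotent
group. Each has exactly one object up to isomorphism. This follows by induction on the derived
series, because vector groups have no higher Galois cohomology.

Filter the vector bundle by $V_1=V^U$, $V_2/V_1=(V/V_1)^U$, and so on. The associated graded
bundle descends to $\sG'$. Its fibre is isomorphic to $V$ as an $H$-module, since $H$ is
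reductive. Its quotient by the invariants of the inertia has fibre $V/V^H$.
\end{proof}

\begin{lemma}\label{l:vector}
Let $\mathcal V$ be a vector bundle on $\sG$ with fibre $V$, and let $V^\circ\subseteq V$ be a
dense $A$-stable open subset. Every object of $\sG(L)$ comes from an $L$-point of a gerbe
$\sG_1\to\sG$ over an intermediate field $F_1$ with the following properties. The group of
$\sG_1$ is the stabiliser $A_v$ of a geometric point $v$ of $V^\circ$, and
\[
 \trdeg_FF_1\le\dim V-\dim A+\dim A_v .
\]
\end{lemma}

\begin{proof}
The total space $\mathcal V$ becomes $[V/A]$ over $\overline F$. The image of
$V\setminus V^\circ$ in $\mathcal V$ is a proper closed subset. As $L$ is infinite, the given
object lifts to an $L$-point of $\mathcal V$ outside this subset. Take for $\sG_1$ the residual
gerbe of this point and apply \eqref{e:dim}.
\end{proof}

\section{Basic properties of the moduli stacks}

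A $G$-Higgs bundle is a $G$-bundle $E$ with a section $\theta$ of $\ad E\otimes\omega$. It is
\emph{semistable} if the Higgs vector bundle $(\ad E,\ad\theta)$ is semistable over an
algebraic closure. These objects form the stack $\higgs_G$. The stack $\conn_G$ classifies all
$G$-bundles with a connection. Finally $\loc_G=[\Hom(\pi_g,G)/G]$, where
\[
 \pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid\textstyle\prod[a_i,b_i]=1\rangle .
\]
For $G=\SL_n$ and a line bundle $\xi$ on $X$ we also consider $\higgs^\xi_{\SL_n}$. Its
objects are semistable trace-free Higgs bundles of rank $n$ with an isomorphism
$\det E\cong\xi$. Until the end of Section 8, $\sM$ denotes any of these four stacks.

The group $Z$ acts on every object of $\sM$. Rigidifying gives a $Z$-gerbe
$\sM\to\sM^\rig$. Restriction to $p$, with a fixed trivialisation of $\xi_p$ in the last case,
defines a morphism $\sM\to BG$ compatible with $Z$. For $\loc_G$ we use the obvious morphism.
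Hence $\sM\to\sM^\rig$ is a pullback of $BG\to B\Gb$.

For a linear algebraic group $Q$, a \emph{$Q$-object} will mean a $Q$-Higgs bundle, a
$Q$-connection or a representation of $\pi_g$ in $Q$, according to the choice of $\sM$. Given a
$Q$-object, each representation $V$ of $Q$ has cohomology groups $\rH^i(V)$ for $i=0,1,2$, of
dimensions $h^i(V)$. They are the hypercohomology of the associated Higgs or de Rham complex,
or the cohomology of $\pi_g$. First order deformations of the object are classified by
$\rH^1(\Lie Q)$.

\begin{proposition}\label{p:monodromy}
Let $K$ be algebraically closed and $x\in\sM(K)$. The associated $\Gb$-object $x^{\ad}$ is
induced from an $M$-object, for a closed subgroup $M\subseteq\Gb_K$ with the following
properties.
\begin{enumerate}
\item For every representation $V$ of $M$ we have $\rH^0(V)=V^M$, the group $\rH^2(V)$ is dual
to $(V^*)^M$, and
\[
 h^1(V)=(2g-2)\dim V+\dim V^M+\dim(V^*)^M .
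\]
\item $\Aut(x)/Z$ is a subgroup of finite index in $Z_\Gb(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Representations of $\pi_g$, connections, and semistable Higgs bundles of degree zero each form
a neutral Tannakian category. For Higgs bundles see \cite[\S\S3, 6]{Si}; the Lefschetz
principle passes from $\mathbb C$ to $K$. Every irreducible representation of $\Gb$ is a
summand of a tensor power of $\fg$. So $x^{\ad}$ defines a tensor functor from representations
of $\Gb$ to this category. We take for $M$ its monodromy group at $p$. This gives the formula
for $\rH^0$. The rest of (1) is Serre or Poincar\'e duality, together with the Euler
characteristic $(2-2g)\dim V$.

The group $\Gb$ acts on $G$ by conjugation, and the automorphisms of $x$ are the invariant
sections of the associated group scheme. Thus $\Aut(x)=G^M$. Its image in $\Gb$ centralises $M$
and has Lie algebra $\fg^M$, which proves (2).
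\end{proof}

Let $Q$ be defined over $\Bbbk$ and let $y$ be a $Q$-object over $K$. A derivation
$\partial$ of $K/\Bbbk$ gives a homomorphism $K\to K[\epsilon]$, namely
$a\mapsto a+\epsilon\,\partial a$. The pullback of $y$ along it is a first order deformation of
$y$. This defines the $K$-linear Kodaira--Spencer map
\[
 \kappa_y:{\rm Der}_\Bbbk(K)\longrightarrow\rH^1(\Lie Q).
\]
The same construction applies to an object of any stack over $\Bbbk$.

\begin{lemma}\label{l:ks}
\begin{enumerate}
\item The map $\kappa_y$ commutes with extension of structure group along homomorphisms defined
over $\Bbbk$.
\item Its image is fixed pointwise by $\Aut(y)$.
\item If $x$ is an object of a stack over the algebraic closure $K$ of $\Bbbk(x)$, then
$\rk\kappa_x=\trdeg\Bbbk(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Every automorphism of $y$ pulls back to an automorphism of the deformation,
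which gives (2). Suppose $\kappa_x(\partial)=0$. The two morphisms
$\Spec K[\epsilon]\to\sG_x$ defined by $\partial$ and by $0$ are then isomorphic, because the
inclusion of $\sG_x$ is a monomorphism. Their composites to $\Spec\Bbbk(x)$ therefore agree.
So $\partial$ vanishes on $\Bbbk(x)$, and hence on $K$. This proves (3).
\end{proof}

\section{Gerbes banded by the centre}

For finite $Z$ the next lemma is contained in \cite[\S5]{BRV}. We give a proof because $Z$ may
have positive dimension.

\begin{lemma}\label{l:dvr}
Let $R\supseteq\Bbbk$ be a discrete valuation ring and let $\sG$ be a $Z$-gerbe over $R$. The
essential dimension of the special fibre, over the residue field, is at most that of the
generic fibre, over the fraction field.
\end{lemma}

\begin{proof}
We may complete $R$, so that $R=F[[t]]$. Then $\rH^2(R,Z)=\rH^2(F,Z)$, and we may regard $\sG$
as a gerbe over $F$. Write $Z=\gm^a\times\prod\mu_{n_i}$ and $e=\ed_{F((t))}(\sG)$.

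Let $y\in\sG(L)$. Over $L((t))$ it descends to an object $y_0$ over a field $E\supseteq F((t))$
of relative transcendence degree at most $e$. The $t$-adic valuation on $E$ has uniformiser
$t$, and its residue field $L_0\subseteq L$ satisfies $\trdeg_FL_0\le e$. The completion of $E$
is isomorphic over $F$ to $L_0((t))$. Since ${\rm Br}(L_0)$ injects into
${\rm Br}(L_0((t)))$, there is an object $y_1\in\sG(L_0)$.

Over the completion, $y_0$ differs from $y_1$ by a class
\[
 (u_i)\in\rH^1(L_0((t)),Z)=\prod L_0((t))^*/L_0((t))^{*n_i}.
\]
Over $L((t))$ this class is the difference of $y$ and $y_1$, both of which extend over
$L[[t]]$. So $n_i$ divides the valuation of $u_i$, and we may take $u_i$ to be a unit. Reducing
modulo $t$, we see that the twist of $y_1$ by the residues of the $u_i$ is a descent of $y$ to
$L_0$.
\end{proof}

\begin{proposition}\label{p:special}
Let $\sY$ be a smooth irreducible stack whose generic point has no non-trivial automorphisms,
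and let $F$ be the residue field of that point. Let $\sX\to\sY$ be a $Z$-gerbe. Then
$\ed_L(\sX_y)\le\ed_F(\sX_F)$ for every $y\in\sY(L)$.
\end{proposition}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB}, $y$ lifts to an $L$-point of a connected scheme $W$ that is
smooth over $\sY$. A regular system of parameters at its image joins that point to the generic
point of $W$ by a chain of discrete valuation rings. Apply Lemma \ref{l:dvr} along the chain,
and note that the function field of $W$ is an extension of $F$.
\end{proof}

\begin{definition}
We denote by $c(G)$ the supremum of $\ed_L(\sG)$, where $\sG$ runs over the fibres of
$BG\to B\Gb$ at points with values in fields $L$.
\end{definition}

\begin{lemma}\label{l:generic}
Let $Y$ be $\fg\oplus\fg$ or $G\times G$, with the conjugation action. Then $\Gb$ acts
generically freely on $Y$, and the generic fibre of $[Y/G]\to[Y/\Gb]$ has essential dimension
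$c(G)$.
\end{lemma}

\begin{proof}
The stabiliser of a general first coordinate is a maximal torus of $\Gb$. It acts faithfully,
hence generically freely, on the second coordinate. Since $Y$ has a fixed rational point, every
fibre of $BG\to B\Gb$ is a fibre of $[Y/G]\to[Y/\Gb]$. Now use Proposition \ref{p:special}.
\end{proof}

\begin{proposition}\label{p:table}
If $Z$ is trivial then $c(G)=0$. For the simply connected simple groups with non-trivial centre
the values are as follows. Here $\alpha_n$ is the class of the generic division algebra of
degree $n$, and $(2r)_2$ is the largest power of $2$ dividing $2r$.
\[
\begin{array}{l|l}
G&c(G)\\ \hline
\SL_n&\cd(\alpha_n)+1\quad(=n\text{ for a prime power }n)\\
{\rm Spin}_{2r+1}&2^r\\
{\rm Sp}_{2r}&(2r)_2\\
{\rm Spin}_{2r},\ r\ge3\text{ odd}&2^{r-1}\\
{\rm Spin}_{2r},\ r\ge4\text{ even}&2^{r-1}+(2r)_2\\
E_6&27\\
E_7&8
\end{array}
\]
\end{proposition}

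\begin{proof}
The Brauer classes attached to a fibre of $BG\to B\Gb$ are those of the Tits algebras of the
torsor. Their largest possible indices are computed in \cite{Me}, and a generic torsor attains
them simultaneously. Insert them in Theorem \ref{t:gerbes}.
\end{proof}

\section{The smooth locus}

Let $\sM^\circ\subseteq\sM$ be the open substack of objects $x$ for which $\Aut(x)/Z$ is
finite.

\begin{proposition}\label{p:lower}
Suppose that some fibre of $\sM^\circ\to\sM^{\circ,\rig}$ has essential dimension $c$. Then the
residual gerbe at the generic point of some component of $\sM^\circ$ has essential dimension at
least $N+c$ over $\Bbbk$.
\end{proposition}

\begin{proof}
At a point of $\sM^\circ$ we have $\fg^M=0$. As $\fg$ is self-dual, $\rH^2(\fg)=0$. The isogeny
$G\to\Gb\times G/[G,G]$ does not change the deformation theory, and deformations of objects for
a torus are unobstructed. Hence $\sM^{\circ,\rig}$ is a smooth Deligne--Mumford stack of
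dimension $h^1(\Lie G)=N$.

Let $x$ be a geometric generic point of a component and put $A=\Aut(x)/Z$. By Lemma \ref{l:ks}
the map $\kappa_x$ is surjective, so $A$ acts trivially on $\rH^1(\fg)$. Let $W$ be the sum of
the non-trivial $A$-isotypic components of $\fg$. Then $0=h^1(W)\ge(2g-2)\dim W$, so $A$ is
trivial. The result follows from Proposition \ref{p:special} and \eqref{e:split}.
\end{proof}

\begin{corollary}\label{c:lower}
For $\higgs_G$, $\conn_G$ and $\loc_G$ the conclusion holds with $c=c(G)$.
\end{corollary}

\begin{proof}
Choose linearly independent regular $1$-forms $\eta_1,\eta_2$ on $X$. To
$(u_1,u_2)\in\fg\oplus\fg$ attach the trivial bundle with Higgs field
$\theta=u_1\eta_1+u_2\eta_2$, or with connection $d+\theta$. To $(u_1,u_2)\in G\times G$ attach
the representation sending $a_1,a_2$ to $u_1,u_2$ and the other generators to $1$. In each case
we obtain a morphism $[Y/G]\to\sM$ compatible with $Z$. The automorphism group of the image of
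$(u_1,u_2)$ is the stabiliser of this pair. So the generic point maps to $\sM^\circ$, and Lemma
\ref{l:generic} provides the required fibre.
\end{proof}

\section{The number of moduli}

Consider an arbitrary point of $\sM$, represented by an object $x$ over the algebraic closure
$K$ of its field of moduli. Let $M$ be as in Proposition \ref{p:monodromy}, and choose a Levi
subgroup $H$ of $\Aut(x)/Z\subseteq\Gb_K$. Set
\[
 m=\dim\fg-\dim\fg^H,\qquad z=\dim Z(H).
\]
We shall use the fact that, in characteristic zero, the centraliser of a reductive subgroup of
a reductive group is reductive. In particular $C=Z_\Gb(H)$ is reductive. It contains $M$.

\begin{lemma}\label{l:cochar}
There is a cocharacter $\lambda$ of $C$ whose parabolic subgroup $P\subseteq\Gb$ satisfies
$M\subseteq P$ and $R_u(M)\subseteq R_u(P)$.
\end{lemma}

\begin{proof}
By \cite{BT} there is a parabolic subgroup $Q$ of $C^\circ$ with $R_u(M)\subseteq R_u(Q)$ which
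is stable under all automorphisms of $C^\circ$ preserving $R_u(M)$. So $M$ normalises $Q$.
Choose a Levi subgroup $Q_0$ of $Q$, and let $\lambda$ be the sum of the coroots of the roots
in $R_u(Q)$. It defines the parabolic $Q$ of $C^\circ$. It is central in $Q_0$ and depends only
on the pair $(Q,Q_0)$, so the normaliser of this pair in $C$ fixes it. That normaliser and
$R_u(Q)$ generate the normaliser of $Q$ in $C$, which therefore lies in $P$.
\end{proof}

\begin{theorem}\label{t:moduli}
We have $\trdeg\Bbbk(x)\le N-(2g-2)m+2z$.
\end{theorem}

\begin{proof}
The component of $\kappa_x$ in $\rH^1(\Lie Z)$ has rank at most $2g\dim Z$. By Lemma \ref{l:ks}
it suffices to show that
\begin{equation}\label{e:goal}
 \rk\kappa_{x^{\ad}}\le(2g-2)\dim\fg^H+2z .
\end{equation}

Take $\lambda$ and $P$ as in the lemma, and let $L=Z_\Gb(\lambda)$. Then $H\subseteq L$. After
conjugating all the data we may assume that $\lambda$, $P$ and $L$ are defined over $\Bbbk$.
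Write $\fp=\fl\oplus\fn$ for the Lie algebra of $P=L\ltimes R_u(P)$.

The image $M_0$ of $M$ under $P\to L$ is reductive. It lies in $C$, because this projection is
the limit of conjugation by $\lambda$. So $H_0=Z_\Gb(M_0)$ is a reductive group containing both
$H$ and the image of $\lambda$. In particular $\fg^{H_0}\subseteq\fl^H$. Let $T$ be the torus
$Z(H_0)^\circ$, whose Lie algebra is $(\fg^{H_0})^{M_0}$. Put
\[
 a=\dim\fn^H,\qquad a_0=\dim(\fn^H)^{M_0},\qquad b=\dim\fl^H-\dim\fg^{H_0}.
\]
The Killing form identifies the part of $\fg^H$ of negative $\lambda$-weight with the dual of
$\fn^H$. Hence
\begin{equation}\label{e:gH}
 \dim\fg^H=\dim\fg^{H_0}+2a+b .
\end{equation}

\smallskip
\noindent\emph{Step 1: comparison with the semisimplification.}
Let $y$ be the $P$-object induced by $M\subseteq P$. Let $x_0$ be the $\Gb$-object induced from
$y$ by $P\to L\to\Gb$. Since $y$ also induces $x^{\ad}$, we have
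$\rk\kappa_{x^{\ad}}\le\rk\kappa_y$.

The group $H$ acts on $y$ by automorphisms, so $\kappa_y$ takes values in the middle term of the
exact sequence
\[
 \rH^1(\fn^H)\longrightarrow\rH^1(\fp^H)\longrightarrow\rH^1(\fl^H).
\]
The last term is a direct summand of the deformation space of $x_0$, and the composite of
$\kappa_y$ with the second arrow is $\kappa_{x_0}$. The group $H_0$ acts on $x_0$ by
automorphisms, so this composite takes values in $\rH^1(\fg^{H_0})$. Here $M$ acts on
$\fg^{H_0}$ through the reductive group $M_0$, and Proposition \ref{p:monodromy} gives
\[
 h^1(\fg^{H_0})=(2g-2)\dim\fg^{H_0}+2\dim T .
\]
The filtration of $\fn^H$ by $\lambda$-weights is stable under $M$, which acts on the graded
pieces through $M_0$. Therefore $h^1(\fn^H)\le(2g-2)a+2a_0$. Adding these, and using
\eqref{e:gH} and $g\ge2$, we find
\begin{align*}
 \rk\kappa_{x^{\ad}}
 &\le(2g-2)\dim\fg^H-(2g-2)(a+b)+2a_0+2\dim T\\
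 &\le(2g-2)\dim\fg^H+2\bigl(\dim T-(a-a_0)-b\bigr).
\end{align*}

\smallskip
\noindent\emph{Step 2: we have $\dim T-(a-a_0)-b\le z$.}
The torus $T$ commutes with $H$ and $\lambda$, so it acts on $\fn^H$ and on $\fl^H$. It acts
trivially on $(\fn^H)^{M_0}\subseteq\Lie H_0$ and on $\fg^{H_0}$. It thus has at most
$(a-a_0)+b$ non-zero weights on $\fp^H$. Let $T'$ be the identity component of their common
kernel, so that
\[
 \dim T'\ge\dim T-(a-a_0)-b .
\]
By the duality used for \eqref{e:gH}, $T'$ acts trivially on all of $\fg^H$. So it centralises
$C^\circ$. It also centralises $M_0$. Now $M\subseteq M_0\cdot(R_u(P)\cap C)$, and the
unipotent group $R_u(P)\cap C$ is connected. It follows that $T'$ centralises $M$.

By Proposition \ref{p:monodromy}(2), $T'$ lies in $\Aut(x)/Z$. Being a torus, it injects into
the quotient of this group by its unipotent radical, which is $H$. Its image is central, since
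$T'$ commutes with $H$. Thus $\dim T'\le z$, and \eqref{e:goal} follows.
\end{proof}

\section{From the field of moduli to a field of definition}

We keep the notation of the previous section, and put $F=\Bbbk(x)$.

\begin{proposition}\label{p:cost}
Let $\sG$ be the residual gerbe of the image of $x$ in $\sM^\rig$. Then
$\ed_F(\sG)\le2m-2z$.
\end{proposition}

\begin{proof}
The morphism $\sG\to B\Gb$ gives a vector bundle on $\sG$ with fibre $\fg$. By Lemma
\ref{l:unipotent} we may replace $\sG$ by a gerbe with group $H$ carrying a vector bundle with
fibre $W=\fg/\fg^H$. This representation has dimension $m$. It is faithful, because $\Gb$ acts
faithfully on $\fg\cong W\oplus\fg^H$.

Let $W^\circ$ be the set of those $w\in W$ which lift to a regular semisimple element of $\fg$
and have finite stabiliser in the torus $Z(H)^\circ$. It is open, dense and $H$-stable. Let
$w\in W^\circ$ and let $S$ be its stabiliser in $H$. Then $S$ fixes every lift of $w$ to $\fg$.
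So it lies in a maximal torus of $\Gb$, and is diagonalisable. Moreover $S$ fixes the
$z$-dimensional subspace $(\Lie Z(H))\cdot w$. Hence
\[
 \dim W^S\ge z .
\]

Take an object of $\sG$ over a field. By Lemma \ref{l:vector} it comes from a gerbe $\sG_1$
with such a group $S$, over a field $F_1$ with
\[
 \trdeg_FF_1\le m-\dim H+\dim S .
\]
The gerbe $\sG_1$ carries a vector bundle with fibre $W/W^S$. This is a faithful representation
of a diagonalisable group, so it is generically free. A second application of Lemma
\ref{l:vector} gives a gerbe with trivial group, that is, a field of definition $F_2$, with
\[
 \trdeg_{F_1}F_2\le m-\dim W^S-\dim S .
\]
Altogether $\trdeg_FF_2\le2m-\dim H-\dim W^S\le2m-2z$.
\end{proof}

\section{The full moduli stacks}

\begin{proposition}\label{p:upper}
Let $\sM'\subseteq\sM$ be an open substack such that all fibres of $\sM'\to\sM'^{\,\rig}$ have
essential dimension at most $c$. Then every object $x$ of $\sM'$ over a field satisfies
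\[
 \ed(x)\le N+c-(2g-4)m\le N+c .
\]
\end{proposition}

\begin{proof}
By \eqref{e:split}, Theorem \ref{t:moduli} and Proposition \ref{p:cost}, the image of $x$ in
$\sM^\rig$ descends to a point over a field of transcendence degree at most
\[
 \bigl(N-(2g-2)m+2z\bigr)+(2m-2z)=N-(2g-4)m .
\]
Now $x$ is an object of the fibre over that point, so at most $c$ further parameters define it.
\end{proof}

\begin{theorem}\label{t:main}
Each of the stacks $\higgs_G$, $\conn_G$ and $\loc_G$ has essential dimension $N+c(G)$. This
value is attained at the generic point of an irreducible component.
\end{theorem}

\begin{proof}
The gerbe $\sM\to\sM^\rig$ is a pullback of $BG\to B\Gb$, so Proposition \ref{p:upper} applies
with $c=c(G)$. The lower bound is Corollary \ref{c:lower}.
\end{proof}

We can also fix the topological type of a Higgs bundle. Let $\sB$ be a connected component of
the stack $\bun_G$ of $G$-bundles, or the stack $\bun^\xi_{\SL_n}$ of \cite{DL}. It is smooth
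and irreducible, and its generic bundle $E$ is stable \cite{Ra}. So $A=\Aut(E)/Z$ is finite and
$\ad E$ is semistable.

As in Proposition \ref{p:lower}, the Kodaira--Spencer map of $E$ is surjective, so $A$ acts
trivially on $\rH^1(X,\ad E)$. A non-zero summand of $\ad E$ has degree zero, hence non-zero
$\rH^1$. Thus $A$ is trivial, and the generic gerbe of $\sB$ is banded by $Z$. Let $c(\sB)$ be
its essential dimension over its residue field.

\begin{theorem}\label{t:degree}
The stack of semistable Higgs bundles with underlying bundle in $\sB$ has essential dimension
$N+c(\sB)$.
\end{theorem}

\begin{proof}
Over this stack the gerbe $\sM\to\sM^\rig$ is a pullback of $\sB\to\sB^\rig$. By Proposition
\ref{p:special} its fibres have essential dimension at most $c(\sB)$, and Proposition
\ref{p:upper} gives the upper bound. For the lower bound, apply Proposition \ref{p:lower} to
the fibre at the Higgs bundle $(E,0)$ and to the component containing it.
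\end{proof}

\begin{corollary}
Let $n\ge2$, and suppose that $d=\gcd(n,\deg\xi)$ is $1$ or a prime power. Then
\[
 \ed(\higgs^\xi_{\SL_n})=(2g-2)(n^2-1)+d .
\]
\end{corollary}

\begin{proof}
The generic gerbe of $\bun^\xi_{\SL_n}$ has index $d$ by \cite[\S7]{DL}. Apply Theorem
\ref{t:gerbes}.
\end{proof}

The next two examples show that the hypotheses are needed.

\begin{example}
The stack of all $\SL_2$-Higgs bundles has infinite essential dimension. Indeed, a section of
$\mathcal L^2\otimes\omega$ defines a nilpotent Higgs field on
$\mathcal L\oplus\mathcal L^{-1}$. Its divisor of zeros is defined over every field of
definition, and moves in a linear system whose dimension grows with $\deg\mathcal L$.
\end{example}

\begin{example}
In genus one, genericity fails for $\loc_{\GL_n}$ by an amount quadratic in $n$. This stack
classifies pairs of commuting invertible matrices and is irreducible. Its generic object is a
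sum of $n$ distinct characters. It is defined over the function field of
${\rm Sym}^n(\gm^2)$, so it has essential dimension $2n$.

We now use the shape of matrices familiar from the study of commuting triples \cite{Gu}. Let
$n=4s$, and let $B_0,B_1,B_2$ be generic endomorphisms of an $s$-dimensional space $V$. Define
commuting nilpotent operators on $V^4$ by
\begin{align*}
 \phi(v_0,v_1,v_2,v_3)&=(0,v_0,0,B_0v_1+B_1v_2),\\
 \psi(v_0,v_1,v_2,v_3)&=(0,0,v_0,B_1v_1+B_2v_2).
\end{align*}
Consider the local system $(1+\phi,1+\psi)$. The operators $\phi^2,\phi\psi,\psi^2$ map
$V^4/(\phi,\psi)V^4$ to $(\phi,\psi)^2V^4$. They recover $(B_0,B_1,B_2)$ up to the action of
$\GL_s\times\GL_s$. The field of moduli therefore has transcendence degree at least
$3s^2-(2s^2-1)=n^2/16+1$.
\end{example}

\section{Sheaves on a K3 surface}

In this section $\Bbbk=\mathbb C$ and $S$ is a projective K3 surface. Let $v_0$ be a primitive
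Mukai vector of positive rank with $w=\langle v_0,v_0\rangle\ge2$, and let $v=nv_0$. Fix a
$v$-general polarisation, and denote by $\sM_v$ the stack of semistable sheaves with Mukai
vector $v$.

We recall some facts from \cite{KLS}. The stable locus of $\sM_v$ is a $\gm$-gerbe over a
non-empty smooth irreducible variety of dimension $n^2w+2$, and likewise for $v_0$. Every
Jordan--H\"older factor of an object of $\sM_v$ has as Mukai vector a multiple of $v_0$. Write
$\rho(E)v_0$ for the Mukai vector of an extension $E$ of such factors. Riemann--Roch and Serre
duality give
\begin{equation}\label{e:rr}
 \dim\Ext^1(E,E')=\rho(E)\rho(E')w+\dim\Hom(E,E')+\dim\Hom(E',E).
\end{equation}
Let $\alpha$ be the Brauer class of the generic gerbe. Let $d$ be the greatest common divisor
of the numbers $\langle v,u\rangle$, for $u$ in the algebraic Mukai lattice.

\begin{lemma}\label{l:gl}
Let $\sG$ be a gerbe over $F$ with group $\prod\GL_{r_j}$. Suppose that it carries a vector
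bundle whose fibre is the sum over $j$ of $a_j\ge1$ copies of the standard representation of
$\GL_{r_j}$. Then $\ed_F(\sG)\le\sum r_j(a_j-1)$.
\end{lemma}

\begin{proof}
We induct on $\sum r_j$. Apply Lemma \ref{l:vector} to the set of tuples of $r_j\times a_j$
matrices of maximal rank. The cost is at most $\sum_{r_j\le a_j}r_j(a_j-r_j)$. The stabiliser
has Levi subgroup $\prod_{r_j>a_j}\GL_{r_j-a_j}$. By Lemma \ref{l:unipotent} we arrive at a
gerbe with this group, satisfying the hypothesis with the same numbers $a_j$.
\end{proof}

\begin{lemma}\label{l:indec}
Let $E$ be an indecomposable extension of stable sheaves with Mukai vectors in
$\mathbb Nv_0$, over an algebraically closed field. Put $\rho=\rho(E)$. Then
$\trdeg\Bbbk(E)\le\rho^2w+2$. If $E$ is not stable then
\[
 \trdeg\Bbbk(E)\le\rho^2w+3-\rho w/2 .
\]
\end{lemma}

\begin{proof}
We work over the algebraic closure of $\Bbbk(E)$. The stable case follows from Lemma \ref{l:ks}
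and \eqref{e:rr}. Otherwise choose a Jordan--H\"older filtration, with factors
$E_1,\dots,E_l$ falling into $s$ isomorphism classes. Put $\rho_i=\rho(E_i)$, and let
$\delta_{ij}$ be $1$ if $E_i\cong E_j$ and $0$ if not.

The map $\kappa_E$ factors through the space $\Ext^1_{\le0}(E,E)$ of first order deformations
of the filtered sheaf. There is an exact sequence of filtered Ext groups, see
\cite[\S2.A]{HL},
\[
 \Hom_{\le0}(E,E)\to\bigoplus{\rm End}(E_i)\to\Ext^1_{<0}(E,E)\to\Ext^1_{\le0}(E,E)
 \to\bigoplus\Ext^1(E_i,E_i),
\]
and $\dim\Ext^1_{<0}(E,E)\le\sum_{i<j}\dim\Ext^1(E_j,E_i)$. The first arrow has rank one,
because ${\rm End}(E)$ is local. Isomorphic factors have the same Kodaira--Spencer map. So if
$I$ indexes representatives of the $s$ classes, then
\[
 \trdeg\Bbbk(E)\le\sum_{i\in I}(\rho_i^2w+2)+\sum_{i<j}(\rho_i\rho_jw+2\delta_{ij})-(l-1).
\]
Equivalently,
\[
 \rho^2w+2-\trdeg\Bbbk(E)\ge\sum_{i\notin I}\rho_i^2w
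 +\sum_{i<j}(\rho_i\rho_jw-2\delta_{ij})+l+1-2s .
\]
All terms of the two sums are non-negative. Choose $i_0\in I$ with $\rho_{i_0}$ minimal, so that
$\rho_{i_0}\le\rho/2$. Each $j\ne i_0$ contributes at least $\rho_jw$. It does so in the first
sum if $E_j\cong E_{i_0}$, and through the pair $\{i_0,j\}$ otherwise. The pairs inside
$I\setminus\{i_0\}$ contribute at least $(s-1)(s-2)\ge s-2$. As $l\ge s$, the right side is at
least $\rho w/2-1$. This is positive, which proves both assertions.
\end{proof}

\begin{proposition}\label{p:k3}
An object of $\sM_v$ that is not geometrically stable has essential dimension at most $n^2w+2$.
\end{proposition}

\begin{proof}
Let $E$ represent the point over the algebraic closure of its field of moduli. Write
$E=\bigoplus E_j^{r_j}$ with the $E_j$ indecomposable and pairwise non-isomorphic. Put
$\rho_j=\rho(E_j)$ and $r=\sum r_j$. A Levi subgroup of $\Aut(E)$ is $\prod\GL_{r_j}$.

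Choose a stable sheaf $D$ over $\mathbb C$ with Mukai vector $v_0$ that is not a
Jordan--H\"older factor of $E$. By \eqref{e:rr}, $\Ext^1(D,E)$ defines a vector bundle on the
residual gerbe as in Lemma \ref{l:gl}, with $a_j=\rho_jw$.

\smallskip
\noindent\emph{Case I: $r\ge2$.}
By Lemmas \ref{l:unipotent} and \ref{l:gl}, the residual gerbe has essential dimension at most
$nw-r$. By Lemma \ref{l:indec},
\[
 \trdeg\Bbbk(E)\le\sum\trdeg\Bbbk(E_j)\le w\sum r_j\rho_j^2+2r .
\]
Since $\rho_j\le n-r+1$, we have $\sum r_j\rho_j^2\le n^2-n(r-1)$. The total is at most
$n^2w+2-(r-2)(nw-1)$, as required.

\smallskip
\noindent\emph{Case II: $r=1$.}
Here $E$ is not polystable, so its maximal polystable subsheaf $E'$ with the same reduced
Hilbert polynomial is proper. Being canonical, it is defined on the residual gerbe. The bundles
$\Ext^1(D,E')$ and $\Ext^1(D,E/E')$ have weight one and positive ranks adding up to $nw$.
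Applying Lemmas \ref{l:unipotent} and \ref{l:gl} to the smaller one, we see that the residual
gerbe has essential dimension at most $nw/2-1$. Add the second bound of Lemma \ref{l:indec}.
\end{proof}

\begin{proposition}\label{p:k3index}
If $(n,w)\ne(2,2)$ then the period and the index of $\alpha$ are both $d$.
\end{proposition}

\begin{proof}
For a vector bundle $D$ on $S$, the spaces $\Ext^i(D,E)$ define vector bundles of weight one on
the generic gerbe. The index divides their ranks, hence divides $\chi(D,E)$. So it divides $d$.

It remains to show that $d$ divides the period $e$. For $n=1$ this is proved in \cite{MM}. Let
$n>1$. The Brauer group of a smooth variety injects into that of its function field, so the
stable locus of $\sM_v$ carries a line bundle of weight $e$. By \cite[\S3]{KLS}, the open
subscheme of the Quot scheme that presents $\sM_v$ is locally factorial. A reflexive extension
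of our line bundle to $\sM_v$ is therefore invertible.

Pull it back along the direct sum morphism $\sM_{v_0}^n\to\sM_v$. The source is connected and
the morphism is symmetric, so the pullback has weight $e/n$ in each factor. Thus $\sM_{v_0}$
carries a line bundle of weight $e/n$. By the case $n=1$, the number $d/n$ divides $e/n$.
\end{proof}

\begin{theorem}\label{t:k3}
We have
\[
 \ed(\sM_v)=\langle v,v\rangle+2+\cd(\alpha).
\]
If $(n,w)\ne(2,2)$ and $d$ is $1$ or a prime power, then
$\ed(\sM_v)=\langle v,v\rangle+d+1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:special} with $Z=\gm$. Together with \eqref{e:split} and Theorem
\ref{t:gerbes}, it shows that the stable locus has essential dimension $n^2w+2+\cd(\alpha)$. By
Proposition \ref{p:k3} no other object needs more parameters. The last assertion follows from
Proposition \ref{p:k3index} and Theorem \ref{t:gerbes}(2).
\end{proof}

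\end{document}
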